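\documentclass[12pt,hidelinks]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1: #2.}\ }

\theoremstyle{plain}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{thm}[lem]{\sc Theorem}
\newtheorem{prop}[lem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{\sc Remark}
\numberwithin{equation}{section}

\title{A short proof of the Cao--P\u aun extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

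\begin{document}

\begin{abstract}
This note is prompted by the dlt extension theorem of Cao and P\u aun.
We derive that theorem from a single cutoff lemma, which follows from
the untwisted H\"ormander inequality. Used once, together with Jensen's
inequality, the lemma produces a metric with zero Lelong numbers. Used
a second time, it extends the sections.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our purpose is to give a short proof of the following result of Cao and
P\u aun \cite[Theorem~1.1]{CP}. All varieties are defined over
$\mathbb C$, and all resolutions are projective.

\begin{thm}[Theorem~\ref{extension}]\label{main}
Consider a projective $\bbQ$-factorial dlt pair $(Y,\Delta_Y)$ with
rational boundary, such that $K_Y+\Delta_Y$ is nef and
$K_Y+(1-\delta_0)\Delta_Y$ is pseudo-effective for some $\delta_0>0$.
On a log resolution $\pi:X\to Y$, put $F:=\pi^*(K_Y+\Delta_Y)$ and
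define effective divisors $S,B,E$, pairwise without common component, by
\[
K_X+S+B=F+E,\qquad S\ \text{reduced},\quad \lfloor B\rfloor=0,\quad
E\ \text{$\pi$-exceptional}.
\]
Then
\[
H^0(X,mF)\longrightarrow H^0(S,mF|_S)
\]
is onto whenever $m\geq2$ and $m(K_Y+\Delta_Y)$ is Cartier. If $mE$ is
moreover integral, the sections of $m(K_X+S+B)|_S$ which are multiples
of $s_{mE}|_S$ therefore extend to $X$.
\end{thm}

Extension problems of this type were put forward by
Demailly--Hacon--P\u aun \cite{DHP}, and Gongyo--Matsumura \cite{GM}
related them to metrics with zero Lelong numbers. For nef klt adjoints,
such metrics were constructed in the OpenAI manuscript \cite{OpenAI1}.
The proof in \cite{CP} has two parts. A jet version of the argument of
\cite{OpenAI1} shows that $F$ carries such a metric, and an
Ohsawa--Takegoshi-type argument adapted from \cite{DHP,CDM} then extends
the sections. Li--Wang--Zhou--Zhu \cite{LWZZ} have since treated K\"ahler
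pairs. They obtain the metric from a family of Monge--Amp\`ere equations
and conclude as in \cite{CP}. The K\"ahler case is not considered here.
\medskip

\noindent We keep this division into two parts, but obtain both from one
statement, Lemma~\ref{cut}. It says that, given two positively curved
weights $\phi_0,\phi_1$ on the same bundle, an $(n,0)$-form can be cut off
along the hypersurface $\{\phi_0=\phi_1\}$ at an $L^2$ cost controlled by
its mass near that hypersurface. For holomorphic forms, this is a variant of
the localization lemma of \cite{OpenAI1}. We allow the form to be merely
smooth, and solve the $\dbar$ equation up to an error, an idea of Demailly
\cite{Dem16} also used in \cite{CDM,CP,LWZZ}. The weight
$\log(e^{\phi_0}+e^{\phi_1})$ in its proof is classical; it also appears
in the injectivity theorem of \cite{OpenAI1}.
\smallskip

The first application is Theorem~\ref{lelong}, a form of
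\cite[Theorem~4.1]{CP}. The idea of improving an extremal section by a
cutoff belongs to \cite{OpenAI1}, and the use of jets and of a klt
perturbation belongs to \cite{CP}. We change the extremal problem: instead
of an $L^{2/m}$ norm, we minimize the logarithmic Mahler measure
\[
I(s)=\int_X\log|s|^2\,dV.
\]
This is the usual normalization of quasi-psh functions, so a limit exists
at once, and the H\"older estimates of \cite{OpenAI1,CP} reduce to one use
of Jensen's inequality. The jet is preserved without slicing by lines.
Moreover, as in \cite{BD}, the ample twist may grow sublinearly. The
required sections then come directly from the definitions of nefness and
pseudo-effectivity, with no vanishing theorem.
\smallskip

The second application is the extension criterion of
Proposition~\ref{criterion}. Very general criteria of this nature are
known \cite{CDM,ZZ}; what matters here is that the one we need follows from
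the same lemma in a few lines. We lower $\phi_0$ by a constant $t$, and the
obstruction class acquires representatives which tend to zero as
$t\to\infty$. This replaces the twisted estimate, the simultaneous Bergman
regularization and the two-parameter limit in \cite[Section~5]{CP}.
\smallskip

\noindent\textbf{Organization of the article.}
Section~\ref{prelim} lists the classical facts we rely on and proves the
cutoff lemma. Section~\ref{metrics} contains the bound for Lelong numbers,
and Section~\ref{ext} the proof of Theorem~\ref{main}. No result of
\cite{CP,LWZZ,OpenAI1} is used.
\smallskip

\noindent\textbf{AI disclosure.} This note was written by an AI system.

\section{Preliminaries}\label{prelim}

Throughout, $X$ is a projective manifold of dimension $n$, and $\omega$ is a
K\"ahler form whose volume form $dV$ has mass one. Every $\bbQ$-line bundle
$L$ is given a smooth metric, with curvature form $\theta_L$. These metrics
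are chosen compatibly with the linear relations that we write, and the one
on $K_X$ is induced by $\omega$.

A \emph{potential} of $L$ is a quasi-psh function $u\not\equiv-\infty$ with
$\theta_L+\ddbar u\geq0$. Potentials exist if and only if $L$ is
pseudo-effective. In that case the upper envelope $V_L$ of the nonpositive
ones is a potential with \emph{minimal singularities}: every potential is at
most $V_L+O(1)$ (see \cite{Dem12}). For a $\bbQ$-divisor $D=\sum d_iD_i$ we
set $\ell_D:=\sum d_i\log|s_{D_i}|^2$, so that
$\theta_D+\ddbar\ell_D=2\pi[D]$. Lelong numbers are normalized by
$\nu(\log|z|^2,0)=1$. For an $L$-valued form $f$ we write
$\|f\|_\phi^2:=\int|f|^2e^{-\phi}dV$.
\smallskip

\noindent The following facts are standard.
\begin{enumerate}[\rm (a)]
\item\label{compact} For each $C$, the quasi-psh functions $u$ with
$\ddbar u\geq-C\omega$ and $\int_Xu\,dV=0$ are uniformly bounded above and
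form a compact subset of $L^1$ \cite[Proposition~2.7]{GZ}.

\item\label{skoda} If $u$ is quasi-psh, then
$u\leq\nu(u,x)\log|z|^2+O(1)$ in coordinates centered at $x$. If
$\nu(u,x)<1$, then $e^{-u}$ is integrable near $x$ \cite{Sko}. The Lelong
numbers of $u$ are bounded on $X$, and $\{\nu(u,\cdot)\geq c\}$ is a proper
analytic subset for each $c>0$ \cite{Siu}.

\item\label{smooth} A psh function on a Stein manifold is a decreasing
limit of smooth psh functions \cite[Theorem~5.5]{FN}.

\item\label{remove} An equation $\dbar g=w$ between locally $L^2$ forms
which holds off a proper analytic subset holds across it
\cite[Lemme~6.9]{Dem82}.

\item\label{hartogs} Let $\pi:X\to Y$ be a resolution of a normal variety,
and let $M$ be the pullback of a line bundle on $Y$. A holomorphic section of
$M$ defined off an exceptional divisor extends to $X$, by Hartogs' theorem
on $Y$.
\end{enumerate}

\subsection{\texorpdfstring{$L^2$}{L2} estimates}
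Let $D\subset X$ be a smoothly bounded pseudoconvex domain, and let $L$ be a
line bundle with a metric that is smooth near $\overline D$, of curvature
form $\Theta$. The basic inequality (\cite{Hor}; see \cite{MV} for K\"ahler
manifolds) states that
\[
\int_D\langle[\Theta,\Lambda_\omega]\beta,\beta\rangle\,dV
\leq\|\dbar^*\beta\|^2
\]
for every $\dbar$-closed $L$-valued $(n,1)$-form $\beta$ in the domain of the
Hilbert adjoint $\dbar^*$. We need only the following case. If
$\Theta\geq\rho\,\sqrt{-1}\partial\psi\wedge\dbar\psi$, with $\psi$ smooth and
real and $\rho\geq0$, then
\begin{equation}\label{basic}
\int_D\rho\,|(\dbar\psi)^*\beta|^2\,dV\leq\|\dbar^*\beta\|^2,
\end{equation}
where $(\dbar\psi)^*$ is the pointwise adjoint of $\dbar\psi\wedge\cdot\,$.

\subsection{The cutoff lemma}
Both parts of the proof rest on the next statement.

\begin{lem}\label{cut}
Let $L$ be a line bundle which is trivial on an affine Zariski open set
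$\Omega\subset X$. Let $\phi_0,\phi_1$ be potentials of $L$ on $\Omega$, with
$e^{-\phi_0}\in L^1_{\rm loc}(\Omega)$, and set
\[
\psi:=\phi_1-\phi_0,\qquad\phi:=\max(\phi_0,\phi_1).
\]
Let $f$ be a smooth $L$-valued $(n,0)$-form on $\Omega$ for which
\[
J_0:=\|\one_{\{|\psi|\leq1\}}f\|_\phi,\qquad
J_1:=\|\one_{\{\psi\leq1\}}\dbar f\|_\phi
\]
are finite. Then there is a locally $L^2$ form $\sigma$ on $\Omega$ such that
\[
\|\sigma-\one_{\{\psi<0\}}f\|_\phi\leq6J_0,\qquad
\|\dbar\sigma\|_\phi\leq2J_1.
\]
In particular, $\sigma$ is holomorphic if $f$ is.
\end{lem}

\begin{proof}
Take a smooth function $\chi:\bbR\to[0,1]$ with $|\chi'|\leq1$, equal to $1$
on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. It suffices to find $u,w$ with
\begin{equation}\label{goal}
\dbar(\chi(\psi)f)=\dbar u+w,\qquad
\|u\|_\phi\leq5J_0,\qquad\|w\|_\phi\leq2J_1.
\end{equation}
Indeed, $\sigma:=\chi(\psi)f-u$ then has the required properties, because
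$|\chi(\psi)-\one_{\{\psi<0\}}|\leq\one_{\{|\psi|\leq1\}}$. We first solve
\eqref{goal} on a smoothly bounded pseudoconvex domain $D\Subset\Omega$.

\step{1}{Smooth weights}
Suppose that $\phi_0,\phi_1$ are smooth. In this step, norms and adjoints are
taken on $D$ with the weight $\tilde\phi:=\log(e^{\phi_0}+e^{\phi_1})$, which
lies between $\phi$ and $\phi+\log2$. We have
\[
\theta_L+\ddbar\tilde\phi\geq
\frac{e^\psi}{(1+e^\psi)^2}\,\sqrt{-1}\partial\psi\wedge\dbar\psi,
\]
and the coefficient is at least $1/9$ where $|\psi|\leq1$. Put
\[
v:=\dbar(\chi(\psi)f)=\chi'(\psi)\dbar\psi\wedge f+\chi(\psi)\dbar f.
\]
By Cauchy--Schwarz and \eqref{basic},
\begin{equation}\label{apriori}
|\langle v,\beta\rangle|\leq3J_0\|\dbar^*\beta\|+J_1\|\beta\|
\end{equation}
for every $\dbar$-closed $\beta$ in the domain of $\dbar^*$. Orthogonal
projection onto $\ker\dbar$ changes neither $\langle v,\beta\rangle$ nor
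$\dbar^*\beta$, so \eqref{apriori} holds on the whole domain of $\dbar^*$.
Apply the Hahn--Banach theorem to the functional
$(\dbar^*\beta,\beta)\mapsto\langle v,\beta\rangle$ and the seminorm
$3J_0\|\cdot\|+J_1\|\cdot\|$ on $L^2\oplus L^2$. We obtain $u,w$ with
\[
\langle v,\beta\rangle=\langle u,\dbar^*\beta\rangle+\langle w,\beta\rangle,
\qquad\|u\|\leq3J_0,\qquad\|w\|\leq J_1.
\]
Since $\|\cdot\|_\phi\leq\sqrt2\,\|\cdot\|$, this gives \eqref{goal} on $D$.

\step{2}{Regularization}
In general, (\ref{smooth}) provides smooth potentials $\phi_0^k,\phi_1^k$
decreasing to $\phi_0,\phi_1$. Let $\psi^k$ and $\phi^k$ be their difference
and their maximum, and let $J_0^k,J_1^k$ be the corresponding norms over $D$.
The integrands are dominated on $D$ by a multiple of $e^{-\phi_0}$, and
$\psi^k\to\psi$ almost everywhere. Hence $\limsup_kJ_i^k\leq J_i$ by Fatou's
lemma, and $\chi(\psi^k)f\to\chi(\psi)f$ in $L^2(D)$.

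Let $(u^k,w^k)$ be given by Step~1. For $k\geq l$ we have
$\|\cdot\|_{\phi^l}\leq\|\cdot\|_{\phi^k}$. A subsequence therefore converges
weakly in $L^2(D)$ to a solution $(u,w)$ of the equation in \eqref{goal}, with
$\|u\|_{\phi^l}\leq5J_0$ and $\|w\|_{\phi^l}\leq2J_1$ for every $l$. Monotone
convergence gives \eqref{goal} on $D$. Finally, we let $D$ exhaust $\Omega$
and take a weak limit for the norm $\|\cdot\|_\phi$. The equation persists
because $\phi$ is locally bounded above.
\end{proof}

\section{Metrics with small Lelong numbers}\label{metrics}

\noindent In this section, $(Y,\Gamma_Y)$ is a projective klt pair with
effective rational boundary, $\pi:X\to Y$ is a log resolution, and $A$ is an
ample divisor on $Y$. We set
\[
G:=K_Y+\Gamma_Y,\qquad K_X+\Gamma=\pi^*G,\qquad\gamma:=\ell_\Gamma.
\]
The function $e^{-\gamma}$ is integrable, and the negative part $\Gamma_-$ of
$\Gamma$ is exceptional. We write $\theta_G,\theta_A$ for the curvature forms
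of $\pi^*G,\pi^*A$, and arrange that $\theta_A\geq0$.

\begin{thm}\label{lelong}
Let $x\in X$ and $a\geq0$. Suppose that, for arbitrarily small rational
$\eta>0$, there is an effective divisor $D_\eta\sim_\bbQ G+\eta A$ with
$\mult_x\pi^*D_\eta\leq a$. Then $\pi^*G$ has a potential $\varphi$ with
$\nu(\varphi,x)\leq a$.
\end{thm}

\begin{proof}
We construct $\varphi$ as a limit of almost extremal sections. If its Lelong
number were too large, Lemma~\ref{cut} would produce much better sections.

\step{1}{Almost extremal sections}
By assumption, there are rational numbers $\eta_j\downarrow0$, sufficiently
divisible integers $N_j\to\infty$, and sections $t_j$ of
$M_j:=N_j\pi^*(G+\eta_jA)$ such that $d_j:=\ord_xt_j\leq aN_j$. Consider
\[
\cA_j:=\{s\in H^0(X,M_j):\ord_x(s-t_j)>d_j\},\qquad
I(s):=\int_X\log|s|^2\,dV.
\]
The affine space $\cA_j$ is finite-dimensional and does not contain $0$, so
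$\sup_X|s|$ has a positive lower bound on it. By (\ref{compact}),
$I(s)\geq\sup_X\log|s|^2-C_j$, so $I$ is bounded below on $\cA_j$. After
multiplying $t_j$ by a constant, we can thus find $s_j\in\cA_j$ with
\begin{equation}\label{extremal}
I(s_j)=0,\qquad I\geq-1\ \text{ on }\cA_j.
\end{equation}
The functions $\varphi_j:=N_j^{-1}\log|s_j|^2$ are potentials of
$\pi^*(G+\eta_jA)$ with mean zero. By (\ref{compact}), they are uniformly
bounded above, and along a subsequence they converge in $L^1$ and almost
everywhere to a potential $\varphi$ of $\pi^*G$.

Suppose that $\nu:=\nu(\varphi,x)>a$. Let $\xi$ be a local equation of
$\lceil\Gamma_-\rceil$ at $x$, and fix $c>0$ such that
\begin{equation}\label{slope}
c(\nu-a)\geq a+n+\ord_x\xi.
\end{equation}
Below, $C$ denotes constants independent of $j$.

\step{2}{Cutting off}
Let $j$ be so large that $N_j\geq c+2$, and put $\psi_j:=\varphi-\varphi_j+2$.
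Since $\psi_j\to2$ almost everywhere,
\[
\ep_j:=\int_{\{\psi_j\leq1\}}e^{-\gamma}\,dV\longrightarrow0.
\]
We view $s_j$ as an $(n,0)$-form with values in
\[
L:=M_j-K_X=(N_j-1)\pi^*G+N_j\eta_j\pi^*A+\Gamma.
\]
For $k=0,1$, define
\begin{equation}\label{weights}
\begin{aligned}
\phi_k&:=(N_j-1)\varphi_j+(c+k)\psi_j+\gamma\\
&\phantom{:}=(N_j-1-c-k)\varphi_j+(c+k)(\varphi+2)+\gamma.
\end{aligned}
\end{equation}
Then $\phi_1-\phi_0=\psi_j$, and the second expression shows that
\[
\theta_L+\ddbar\phi_k\geq(1+c+k)\eta_j\theta_A+2\pi[\Gamma].
\]
Choose an affine open set $\Omega$ on which $L$ is trivial and which avoids
$\supp\Gamma$, the zeros of $s_j$, and $\{\nu(\varphi,\cdot)\geq1/c\}$. On
$\Omega$ both $\phi_k$ are potentials of $L$, and $e^{-\phi_0}$ is locally
integrable by (\ref{skoda}). With $\phi:=\max(\phi_0,\phi_1)$ and
$\psi_j^+:=\max(\psi_j,0)$, we have
\begin{equation}\label{density}
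|s_j|^2e^{-\phi}=e^{\varphi_j-\gamma-c\psi_j-\psi_j^+},
\end{equation}
which is at most $Ce^{-\gamma}$ on $\{\psi_j\geq-1\}$. Lemma~\ref{cut}
therefore yields a holomorphic section $\sigma_j$ of $M_j$ on $\Omega$ with
\begin{equation}\label{close}
\|\sigma_j-\one_{\{\psi_j<0\}}s_j\|_\phi^2\leq C\ep_j.
\end{equation}

\step{3}{The section $\sigma_j$ belongs to $\cA_j$}
By \eqref{density}, $\one_{\{\psi_j\geq0\}}s_j$ has finite norm, so
\eqref{close} gives $\|\sigma_j-s_j\|_\phi<\infty$. By \eqref{weights}, the
function $\phi-\gamma$ is bounded above. Hence $\sigma_j$ is locally $L^2$ on
$X\setminus\supp\Gamma_-$, and it extends holomorphically to $X$ by
(\ref{remove}) and (\ref{hartogs}).

Since $\nu(\varphi_j,x)=d_j/N_j\leq a$, it follows from \eqref{slope} and
\eqref{weights} that
\[
\nu(\phi_k-\gamma,x)
=d_j-\frac{d_j}{N_j}+(c+k)\Big(\nu-\frac{d_j}{N_j}\Big)
\geq d_j+n+\ord_x\xi=:\kappa
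\]
for $k=0,1$. Near $x$, the function $e^{-\gamma}$ dominates a positive
multiple of $|\xi|^2$. Therefore, by (\ref{skoda}),
\[
|\xi\cdot(\sigma_j-s_j)|^2\,|z|^{-2\kappa}
\]
is integrable near $x$. This forces
$\ord_x\big(\xi\cdot(\sigma_j-s_j)\big)>\kappa-n$, that is,
$\ord_x(\sigma_j-s_j)>d_j$. Thus $\sigma_j\in\cA_j$.

\step{4}{Jensen's inequality}
Put $\rho_j:=\varphi_j-\gamma-(c+1)\psi_j^+$. We have $e^{\rho_j}\leq
Ce^{-\gamma}$, and $e^{\rho_j}\leq|s_j|^2e^{-\phi}$ by \eqref{density}. Hence
\[
\int_X\Big|\frac{\sigma_j}{s_j}\Big|^2e^{\rho_j}\,dV
\leq2\|\sigma_j-\one_{\{\psi_j<0\}}s_j\|_\phi^2
+2\int_{\{\psi_j<0\}}e^{\rho_j}\,dV\leq C\ep_j.
\]
Jensen's inequality for the probability measure $dV$ gives
\[
\exp\Big(I(\sigma_j)-I(s_j)+\int_X\rho_j\,dV\Big)\leq C\ep_j\longrightarrow0.
\]
However, the functions $\rho_j$ are bounded in $L^1$, and
$I(\sigma_j)-I(s_j)\geq-1$ by \eqref{extremal} and Step~3. This contradiction
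shows that $\nu\leq a$.
\end{proof}

\begin{rmk}
The adjoint form of $G$ enters in \eqref{density}. It lets us put the
coefficient $N_j-1$ in front of $\varphi_j$ in the weight of $L$. Only one
factor $e^{\varphi_j}$ is then left, and it is bounded above uniformly in $j$.
\end{rmk}

\section{Extension of pluricanonical forms}\label{ext}

\noindent\textbf{Setting:} We return to the data of Theorem~\ref{main}, and put
\[
F_Y:=K_Y+\Delta_Y,\qquad P:=\pi^*\Delta_Y\geq0.
\]
\begin{enumerate}[\rm (i)]
\item By convexity of the pseudo-effective cone, we can fix a rational
$\delta\in(0,1)$ such that $G_1:=F_Y-\delta\Delta_Y$ is pseudo-effective.

\item The pair $(Y,0)$ is klt, because $(Y,\Delta_Y)$ is $\bbQ$-factorial and
dlt \cite[Section~2.3]{KM}. As discrepancies are affine in the boundary,
$(Y,(1-t)\Delta_Y)$ is klt for $0<t\leq1$.

\item The divisor $\pi^*K_Y-K_X=S+B-E-P$ has coefficients less than one, so
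$S\subset\supp P$.
\end{enumerate}
\smallskip

\noindent We begin with the metric, recovering \cite[Theorem~5.1]{CP}.

\begin{thm}\label{zero}
The potential $V_F$ has zero Lelong number at every point $x\in X$.
\end{thm}

\begin{proof}
Fix an ample divisor $A$ on $Y$ and a very ample divisor $H$ on $X$. For
rational $\tau,\eta\in(0,1)$, the klt adjoint $G_\tau:=F_Y-\tau\delta\Delta_Y$
satisfies
\[
G_\tau+\eta A=(1-\tau)(F_Y+\eta A)+\tau(G_1+\eta A).
\]
The divisor $F_Y+\eta A$ is ample, hence $\bbQ$-linearly equivalent to an
effective divisor that misses $\pi(x)$. The divisor $G_1+\eta A$ is big, hence
$\bbQ$-linearly equivalent to an effective divisor $D$, and
\[
\mult_x\pi^*D\leq\pi^*D\cdot H^{n-1}\leq\pi^*(G_1+A)\cdot H^{n-1}=:a_0.
\]
Theorem~\ref{lelong} thus gives a potential $\varphi_\tau$ of $\pi^*G_\tau$
with $\nu(\varphi_\tau,x)\leq\tau a_0$. Now $\varphi_\tau+\tau\delta\ell_P$ is
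a potential of $F$, so
\[
\nu(V_F,x)\leq\tau(a_0+\delta\mult_xP).
\]
It remains to let $\tau\to0$.
\end{proof}

\noindent Next comes the second use of Lemma~\ref{cut}. Here $X$ can be any
projective manifold and $S$ any effective divisor.

\begin{prop}\label{criterion}
Let $\phi_0,\phi_1$ be potentials of a line bundle $L$ on $X$. Assume that
$e^{-\phi_0}$ and $e^{-\phi_1}$ are integrable, and that
\begin{equation}\label{away}
\int_{\{\phi_1-\phi_0\geq-t\}}|s_S|^{-2}e^{-\phi_1}\,dV<\infty
\qquad\text{for every }t>0.
\end{equation}
Then every holomorphic section of $(K_X+S+L)|_S$ extends to $X$.
\end{prop}

\begin{proof}
Glue local holomorphic extensions $U_i$ of the given section by a partition of
unity. The resulting section $U$ differs from each $U_i$ by $s_S$ times a
smooth section. Hence, with $f:=U/s_S$, the form $\alpha:=\dbar f$ extends to
a smooth $\dbar$-closed $L$-valued $(n,1)$-form on $X$. It suffices to show
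that $\alpha=\dbar g$ with $g$ smooth on $X$, since $U-s_Sg$ is then a
holomorphic extension.

Choose an affine open set $\Omega\subset X\setminus S$ on which $L$ is
trivial. For $t>0$, we apply Lemma~\ref{cut} to $f$ and the pair
$(\phi_0-t,\phi_1)$, so that
\[
\psi=\phi_1-\phi_0+t,\qquad\phi_1\leq\phi=\max(\phi_0-t,\phi_1)\leq C,
\]
with $C$ independent of $t$. By \eqref{away}, both $J_0$ and
$\|\one_{\{\psi\geq0\}}f\|_\phi$ are finite. Moreover,
\[
J_1^2\leq\sup_X|\alpha|^2\int_{\{\phi_1-\phi_0\leq1-t\}}e^{-\phi_1}\,dV
\longrightarrow0\qquad\text{as }t\to\infty.
\]
Let $\sigma_t$ be the form given by the lemma, and set
\[
g_t:=f-\sigma_t=\one_{\{\psi\geq0\}}f-(\sigma_t-\one_{\{\psi<0\}}f),
\qquad w_t:=\dbar\sigma_t.
\]
Since $\phi\leq C$, these forms are $L^2$ on $X$ for the smooth metrics, and
$w_t\to0$ in $L^2$. The identity
\[
\alpha=\dbar g_t+w_t
\]
holds on $\Omega$, hence on $X$ by (\ref{remove}). Every harmonic form $\beta$
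thus satisfies $\langle\alpha,\beta\rangle=\langle w_t,\beta\rangle\to0$. By
the Hodge theorem, $\alpha=\dbar g$ for a smooth $g$.
\end{proof}

\noindent We can now finish the proof of Theorem~\ref{main}. Its last
assertion follows from the statement below on multiplying by $s_{mE}$.

\begin{thm}\label{extension}
In the setting above, let $m\geq2$ be such that $mF_Y$ is Cartier. Then every
$v\in H^0(S,mF|_S)$ is the restriction of an element of $H^0(X,mF)$.
\end{thm}

\begin{proof}
Define a line bundle $L$ by $K_X+S+L=mF+\lceil E\rceil$. Then
\[
L\sim_\bbQ(m-1)F+B',\qquad B':=B+\lceil E\rceil-E.
\]
The divisor $B'$ has simple normal crossing support and coefficients in
$[0,1)$, so $e^{-\ell_{B'}}\in L^p$ for some $p>1$.

We use two potentials of $F$. The first is $\varphi:=V_F$. By
Theorem~\ref{zero} and (\ref{skoda}), $e^{-q\varphi}$ is integrable for every
$q>0$. The second is the sum $\varphi'$ of $\delta\ell_P$ and a potential of
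$\pi^*G_1$. By (iii), there is $\ep>0$ with
\begin{equation}\label{pole}
\varphi'\leq\ep\log|s_S|^2+O(1).
\end{equation}
For $0<\tau<1$, the functions
\[
\phi_0:=(m-1)\varphi+\ell_{B'},\qquad
\phi_1:=(m-1-\tau)\varphi+\tau\varphi'+\ell_{B'}
\]
are potentials of $L$. By (\ref{skoda}) and H\"older's inequality, we can fix
$\tau$ so small that $e^{-\tau\varphi'-\ell_{B'}}\in L^{p'}$ for some $p'>1$.
H\"older's inequality then gives
\begin{equation}\label{integrable}
e^{-q\varphi-\phi_k}\in L^1(X)\qquad\text{for all }q\geq0\text{ and }k=0,1.
\end{equation}
On $\{\phi_1-\phi_0\geq-t\}$ we have $\varphi'\geq\varphi-t/\tau$, hence
$|s_S|^{-2}\leq C_te^{-\varphi/\ep}$ by \eqref{pole}. Thus \eqref{integrable}
implies all the hypotheses of Proposition~\ref{criterion}.

It follows that $s_{\lceil E\rceil}v$ extends to a section of
$mF+\lceil E\rceil$. By (\ref{hartogs}), this extension has the form
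$s_{\lceil E\rceil}\widehat v$ with $\widehat v\in H^0(X,mF)$. Since $S$ is
reduced and has no component in common with $E$, we conclude that
$\widehat v|_S=v$.
\end{proof}

\begin{rmk}
The assumption that $(Y,\Delta_Y)$ is $\bbQ$-factorial and dlt was used only
through three of its consequences: the pair is log canonical, $\Delta_Y$ is
$\bbQ$-Cartier, and $(Y,0)$ is klt.
\end{rmk}

\begin{thebibliography}{LWZZ26}

\bibitem[BD12]{BD} R.~Berman and J.-P.~Demailly, \emph{Regularity of
plurisubharmonic upper envelopes in big cohomology classes}, in Perspectives
in analysis, geometry, and topology, Progr. Math. 296, Birkh\"auser, 2012,
39--66.

\bibitem[CDM17]{CDM} J.~Cao, J.-P.~Demailly and S.~Matsumura, \emph{A general
extension theorem for cohomology classes on non reduced analytic subspaces},
Sci. China Math. 60 (2017), 949--962.

\bibitem[CP26]{CP} J.~Cao and M.~P\u aun, \emph{Human variations on AI
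mathematics}, arXiv:2611.03225.

\bibitem[Dem82]{Dem82} J.-P.~Demailly, \emph{Estimations $L^2$ pour
l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus
d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15
(1982), 457--511.

\bibitem[Dem12]{Dem12} J.-P.~Demailly, \emph{Analytic methods in algebraic
geometry}, International Press, 2012.

\bibitem[Dem16]{Dem16} J.-P.~Demailly, \emph{Extension of holomorphic
functions defined on non reduced analytic subvarieties}, in The legacy of
Bernhard Riemann after one hundred and fifty years, Vol.~I, International
Press, 2016, 191--222.

\bibitem[DHP13]{DHP} J.-P.~Demailly, C.~D.~Hacon and M.~P\u aun,
\emph{Extension theorems, non-vanishing and the existence of good minimal
models}, Acta Math. 210 (2013), 203--259.

\bibitem[FN80]{FN} J.~E.~Forn\ae ss and R.~Narasimhan, \emph{The Levi problem
on complex spaces with singularities}, Math. Ann. 248 (1980), 47--72.

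\bibitem[GM17]{GM} Y.~Gongyo and S.~Matsumura, \emph{Versions of injectivity
and extension theorems}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 479--502.

\bibitem[GZ05]{GZ} V.~Guedj and A.~Zeriahi, \emph{Intrinsic capacities on
compact K\"ahler manifolds}, J. Geom. Anal. 15 (2005), 607--639.

\bibitem[H\"or65]{Hor} L.~H\"ormander, \emph{$L^2$ estimates and existence
theorems for the $\dbar$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LWZZ26]{LWZZ} Y.~Li, Z.~Wang, X.~Zhou and L.~Zhu,
\emph{Pluricanonical extension for K\"ahler divisorial log terminal pair},
arXiv:2612.35096.

\bibitem[MV15]{MV} J.~D.~McNeal and D.~Varolin, \emph{$L^2$ estimates for the
$\dbar$ operator}, Bull. Math. Sci. 5 (2015), 179--249.

\bibitem[Ope26]{OpenAI1} OpenAI, \emph{Minimal metrics and interior
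injectivity for nef adjoints}, preprint, 27 September 2026,
\url{https://github.com/openai/math}.

\bibitem[Siu74]{Siu} Y.-T.~Siu, \emph{Analyticity of sets associated to Lelong
numbers and the extension of closed positive currents}, Invent. Math. 27
(1974), 53--156.

\bibitem[Sko72]{Sko} H.~Skoda, \emph{Sous-ensembles analytiques d'ordre fini
ou infini dans $\mathbb C^n$}, Bull. Soc. Math. France 100 (1972), 353--408.

\bibitem[ZZ22]{ZZ} X.~Zhou and L.~Zhu, \emph{Extension of cohomology classes
and holomorphic sections defined on subvarieties}, J. Algebraic Geom. 31
(2022), 137--181.

\end{thebibliography}

\end{document}
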